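\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\divv}{\operatorname{div}}

\title[Inf-sup stability of the nonlocal divergence with applications]{Inf-sup stability of the half-space nonlocal divergence on bounded domains with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

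\begin{abstract}
We prove an inf-sup inequality for the half-space nonlocal divergence on bounded domains under a volumetric no-slip condition, with constants independent of the horizon. For compactly supported radial kernels, the inequality holds on Lipschitz domains if the kernel is integrable or of fractional order $s<1/2$, and on $C^1$ domains if $s>1/2$. We also show that it fails on every $C^1$ domain when $s=1/2$. As an application, the nonlocal Stokes system of Lee and Du, previously analyzed under periodic conditions, is shown to be well-posed on bounded domains without any relaxation of incompressibility, and to converge to the classical Stokes system. A second application gives stable equal-order Galerkin methods and asymptotically compatible schemes.
\end{abstract}

\maketitle

\section{Introduction}
In this paper, we study the nonlocal Stokes system
\begin{equation}\label{eq:stokes}
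-\cD_\del\cG_\del u+\cG_\del p=f\ \text{ in }\Om,\qquad \cD_\del u=0\ \text{ in }\Om,\qquad u=0,\ p=0\ \text{ in }\R^d\setminus\Om,
\end{equation}
on a bounded domain $\Om\subset\R^d$, $d\ge2$. The operators are the half-space nonlocal gradient and its negative adjoint,
\begin{align*}
\cG_\del p(x)&=\int_{\cH}\frac{z}{|z|}\,\big(p(x+z)-p(x)\big)\,w_\del(z)\,dz,\\
\cD_\del u(x)&=\int_{\cH}\frac{z}{|z|}\cdot\big(u(x)-u(x-z)\big)\,w_\del(z)\,dz .
\end{align*}
Here $\cH=\{z:z\cdot\nu\ge0\}$ for a fixed unit vector $\nu$, and $w_\del=\del^{-d-1}w(\cdot/\del)$ is a nonnegative radial kernel with horizon $\del$.

Nonlocal Stokes systems were proposed by Du and Tian \cite{DT} as a continuum model behind smoothed particle hydrodynamics. They found that a radially symmetric gradient needs strengthened short-range interactions in order to determine the pressure stably. Lee and Du \cite{LD} removed this restriction by using half-space operators. Both works treat periodic conditions, for which the system can be solved one Fourier mode at a time, and leave open the case of a domain with walls. For that case, Du and Shi \cite{DS} analyzed a different model, in which a nonlocal diffusion of the pressure is added to the divergence equation. The theory of half-space operators on bounded domains includes the Poincar\'e inequality of Han and Tian \cite{HT} and the compactness theorems of Han, Mengesha and Tian \cite{HMT}; see also \cite{HST} for convergence rates in related variational problems. The saddle point problem \eqref{eq:stokes} requires in addition an inf-sup inequality. To our knowledge, none has been available for these operators on a bounded domain with a constant independent of $\del$.

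Our aim is to determine when such an inequality holds. Let $\bar p$ denote the mean of $p$ over $\Om$. Theorem \ref{thm:main} states that, for small $\del$ and with constants independent of $\del$,
\begin{equation}\label{eq:intro}
\sup_{v=0\text{ in }\R^d\setminus\Om}\frac{\int_\Om p\,\cD_\del v\,dx}{\|\cG_\del v\|_{L^2(\R^d)}}\ \asymp\ \|p-\bar p\|_{L^2(\Om)}+\sqrt\del\,|\bar p| .
\end{equation}
This holds on Lipschitz domains if $w$ is integrable or behaves like $|z|^{-d-s}$ at the origin with $0<s<1/2$. It holds on $C^1$ domains if $1/2<s<1$. In contrast, Theorem \ref{thm:half} shows that for $s=1/2$ it fails on every $C^1$ domain, even for fixed $\del$ and after discarding finitely many pressure modes. Thus, for fractional kernels on a $C^1$ domain, \emph{the inf-sup inequality holds if and only if $s\ne1/2$}. There is no such exceptional order in the periodic setting.

The starting point is the method of \cite{HMT}, where the Fourier symbol of $\cG_\del$ is bounded below through its imaginary part at low frequencies and through its real part at high frequencies. A lower bound on the modulus of the symbol is not enough here, because the test velocity has to vanish outside $\Om$. We use instead the \emph{sign} of the real part. For integrable kernels, it acts as a built-in pressure stabilization of the type in \cite{BP}, and it can be combined with the classical inf-sup inequality in the manner of Verf\"urth \cite{V}. This case is short. For singular kernels, we convolve the pressure with a vector kernel supported in an interior cone, as in Bogovski\u{\i}'s construction \cite{B}. In place of an exact inversion formula, we ask only that the product of the two symbols have positive real part. A sector estimate gives this for $s<1/2$. For $s>1/2$ we split the symbol into a gradient part and a symmetric diffusion along $\partial\cH$, and we correct the bounded frequencies by a duality argument.

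We give two applications. First, \eqref{eq:stokes} is well-posed uniformly in $\del$. Its velocity and its pressure, modulo constants, converge strongly to those of the classical no-slip problem, at the rate $\sqrt\del$ for regular solutions. Second, for integrable kernels, equal-order Galerkin methods are stable when the mesh size is at most a multiple of $\del$, and suitable pairs are asymptotically compatible with no condition relating the two parameters.

Section \ref{sec:op} collects the estimates on symbols and function spaces. The positive and negative results on \eqref{eq:intro} are proved in Section \ref{sec:infsup}. The applications occupy Sections \ref{sec:stokes} and \ref{sec:galerkin}, and Section \ref{sec:conclusion} records the cases that remain open. One technical proof is placed in the appendix.

\section{Nonlocal Half-space Operators and the velocity and pressure spaces}\label{sec:op}

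\subsection{Fourier symbols}
Throughout, $0<\del\le1$ and
\begin{equation}\label{eq:w}
w\ge0\text{ is radial},\qquad w=0\text{ outside the unit ball }B_1,\qquad \int_{\R^d}|z|w(z)\,dz=2d .
\end{equation}
We say that $w$ has \emph{order} $s\in(0,1)$ if $|z|^{d+s}w(z)$ has a finite positive limit as $z\to0$. Positive constants $c,C$ are independent of $\del$ unless stated otherwise.

We use the unitary Fourier transform $\hat g$ with kernel $e^{-i\xi\cdot x}$. For a finite measure or an integrable function $K$ we write $\check K(\xi)=\int e^{i\xi\cdot z}K(dz)$. Dot products are bilinear, powers are principal, and
\[
\xi_\perp:=\xi-(\xi\cdot\nu)\nu,\qquad \rho(\xi):=\min\{1,|\xi|\}.
\]
The operators $\cG_\del$ and $\cD_\del$ have symbols $\lambda_\del$ and $-\overline{\lambda_\del}$, where
\[
\lambda_\del(\xi)=\del^{-1}\lambda(\del\xi),\qquad
\lambda(\xi):=\int_\cH\frac z{|z|}w(z)\big(e^{i\xi\cdot z}-1\big)dz .
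\]
These symbols define the operators on $L^2(\R^d)$, with values in $H^{-1}(\R^d)$. We set $\psi:=-\nu\cdot\lambda$. The first two parts of the next lemma are versions of estimates in \cite{LD,HT,HMT}.

\begin{lemma}\label{lem:symbol}
Let $w$ satisfy \eqref{eq:w}.
\begin{enumerate}
\item $|\lambda(\xi)|\le C|\xi|$ and $|\lambda(\xi)-i\xi|\le C|\xi|\rho(\xi)$. If $w$ is integrable, then $|\lambda|\le C\rho$.
\item $\Re\psi\ge c\rho^2$ and $|\lambda|\ge c\rho$.
\item There are scalar functions $q$ and $t$ with $\lambda(\xi)=i\xi\,q(\xi)-t(\xi)\nu$. The function $t$ is continuous and even, satisfies $0\le t(\xi)\le C|\xi|\rho(\xi)$, and vanishes exactly on $\R\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry, $\int_\cH|z|^{-1}z\otimes z\,w\,dz$ is the identity matrix. Part (1) follows from $|e^{i\sigma}-1|\le\min\{2,|\sigma|\}$ and $|e^{i\sigma}-1-i\sigma|\le2|\sigma|\min\{1,|\sigma|\}$.

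For (2), put $g(z)=\one_\cH(z)\frac{z\cdot\nu}{|z|}\min\{w(z),1\}$. Then
\[
\Re\psi(\xi)\ge\int g(z)\big(1-\cos(\xi\cdot z)\big)dz .
\]
The right side is at least $c|\xi|^2$ for $|\xi|\le1$. It is continuous and positive for $\xi\ne0$, and it tends to $\int g>0$ at infinity. This gives the first bound. The second follows from (1) near the origin and from the first bound elsewhere.

For (3), let $W(z)=\int_{|z|}^\infty w(r\nu)\,dr$, so that $\nabla W=-wz/|z|$. By \eqref{eq:w}, both $\int_{\R^d}W\,dz$ and $\int_{\partial\cH}|z|W\,dS$ are finite. Integration by parts on $\cH$ gives the decomposition with
\[
q(\xi)=\int_\cH We^{i\xi\cdot z}dz,\qquad t(\xi)=\int_{\partial\cH}W\big(1-\cos(\xi\cdot z)\big)dS .
\]
To justify it, first replace $w$ by $w\one_{\{|z|>\ep\}}$ and then use dominated convergence. The properties of $t$ follow, since $W$ is supported in $\overline{B_1}$ and positive near the origin.
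\end{proof}

For singular kernels we need the leading term at infinity.

\begin{lemma}\label{lem:principal}
If $w$ has order $s$, then $\lambda(\xi)=\lambda^0(\xi)+o(|\xi|^s)$ as $|\xi|\to\infty$, where, for some $c_0,c_1,c_2>0$,
\begin{align}
-\lambda^0(\xi)&=c_0\int_{\partial B_1\cap\cH}\theta\,(-i\theta\cdot\xi)^s\,d\theta\label{eq:l1}\\
&=-i\xi\,c_1\int_{B_1\cap\cH}(-iz\cdot\xi)^{s-1}dz+c_2|\xi_\perp|^s\nu .\label{eq:l2}
\end{align}
The function $\psi^0=-\nu\cdot\lambda^0$ satisfies $|\arg\psi^0|\le\pi s/2$ and $\Re\psi^0\ge c|\xi|^s$.
\end{lemma}
\begin{proof}
Let $\kappa=\lim_{z\to0}|z|^{d+s}w(z)$, and let $\lambda^0$ be the symbol of the kernel $\kappa|z|^{-d-s}$. Then
\[
|\lambda-\lambda^0|\le\int\big|w(z)-\kappa|z|^{-d-s}\big|\min\{2,|\xi||z|\}\,dz=o(|\xi|^s).
\]
Formula \eqref{eq:l1} follows from polar coordinates and the identity
\begin{equation}\label{eq:stable}
\int_0^\infty(1-e^{i\sigma r})r^{-1-s}dr=s^{-1}\Gamma(1-s)(-i\sigma)^s .
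\end{equation}
For \eqref{eq:l2}, apply the divergence theorem on $B_1\cap\cH$ to the continuous $W^{1,1}$ function $z\mapsto(-iz\cdot\xi)^s$. The flat face contributes $\nu\cos(\pi s/2)\int_{B_1\cap\partial\cH}|z\cdot\xi|^sdS$. The claims on $\psi^0$ follow from \eqref{eq:l1}, because $\theta\cdot\nu\ge0$.
\end{proof}

\subsection{Function spaces}
Let $\Om$ be a bounded, connected Lipschitz domain. Functions on $\Om$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. The velocity space is
\[
V_\del:=\{v\in L^2(\Om;\R^d):|v|_\del<\infty\},\qquad |v|_\del:=\|\cG_\del v\|=\big\||\lambda_\del|\hat v\big\| .
\]
By Lemma \ref{lem:symbol}, $|\lambda_\del|\ge c\rho$. Also $\int_{|\xi|<r}|\hat v|^2\le Cr^d|\Om|\|v\|^2$. Taking $r$ small, we recover the uniform Poincar\'e inequality $\|v\|\le C|v|_\del$ of \cite{HMT}. Thus $V_\del$ is a Hilbert space. It contains $H^1_0(\Om;\R^d)$, with $|v|_\del\le C\|\nabla v\|$.

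For $v\in V_\del$ and $p\in L^2(\R^d)$ we set
\[
b(v,p):=-\int p\,\cD_\del v\,dx=\int\hat p\,\lambda_\del\cdot\overline{\hat v}\,d\xi,\qquad
N_\del(p):=\sup_{0\ne v\in V_\del}\frac{b(v,p)}{|v|_\del}.
\]
The pressure space is $L^2(\Om)$ with the Hilbert norm
\[
\|p\|_\del:=\big(\|p^\circ\|^2+\del\,\bar p^{\,2}\big)^{1/2},\qquad p^\circ:=p-\bar p\,\one_\Om .
\]
Note that $\|p\|\le C\del^{-1/2}\|p\|_\del$. High frequencies will be measured by
\begin{equation}\label{eq:high}
[g]_\del^2:=\int\rho(\del\xi)^2|\hat g(\xi)|^2d\xi\ \asymp\ \int_{B_1}\|g(\cdot+\del z)-g\|^2dz ,
\end{equation}
where the constants depend only on $d$. Clearly $[g]_\del\le\|g\|$, and $[g]_{L\del}\le L[g]_\del$ for $L\ge1$. For the strip $\Sigma_\del=\{x:\operatorname{dist}(x,\partial\Om)\le\del\}$ we use the standard bounds
\begin{equation}\label{eq:strip}
|\Sigma_\del|\le C\del,\qquad \|G\|_{L^2(\Sigma_\del)}\le C\sqrt\del\,\|G\|_{H^1(\R^d)} .
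\end{equation}

\begin{lemma}\label{lem:high}
Let $G\in H^1(\R^d)$, $\chi\in C_c^\infty(\R^d)$ and $p\in L^2(\Om)$.
\begin{enumerate}
\item $[G\one_\Om]_\del\le C\sqrt\del\,\|G\|_{H^1}$ and $[\chi p]_\del\le C_\chi\|p\|_\del$.
\item If $\chi\ne0$ at some point of $\partial\Om$, then $[\chi\one_\Om]_\del\ge c_\chi\sqrt\del$ for small $\del$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:high} and \eqref{eq:strip}. The second follows by writing $\chi p=\chi p^\circ+\bar p\chi\one_\Om$.

For (2), choose coordinates near the given point in which $\Om$ lies above an $L$-Lipschitz graph. Let $z=(z',z_d)\in B_1$ satisfy $z_d-L|z'|\ge1/2$. If $x$ lies below the graph at vertical distance less than $\del/2$, then $x\notin\Om$ and $x+\del z\in\Om$. In a fixed neighborhood where $|\chi|\ge c$, these $x$ form a set of measure at least $c\del$. Now use \eqref{eq:high}.
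\end{proof}

We recall the classical inf-sup inequality on bounded connected Lipschitz domains \cite[Chapter I]{GR}:
\begin{equation}\label{eq:necas}
\|p^\circ\|\le C\sup_{0\ne v\in H^1_0(\Om;\R^d)}\frac{\int_\Om p\divv v\,dx}{\|\nabla v\|},\qquad p\in L^2(\Om).
\end{equation}
It takes care of the low frequencies.

\begin{lemma}\label{lem:low}
For $p\in L^2(\Om)$ we have $N_\del(p)\le C\|p\|_\del$ and $\|p^\circ\|\le C\big(N_\del(p)+[p]_\del\big)$.
\end{lemma}
\begin{proof}
For $v\in V_\del$, the function $\cD_\del v$ is supported in $\Om\cup\Sigma_\del$, has integral zero, and satisfies $\|\cD_\del v\|\le|v|_\del$. Hence
\begin{equation}\label{eq:flux}
\Big|\int_\Om\cD_\del v\,dx\Big|=\Big|\int_{\Sigma_\del\setminus\Om}\cD_\del v\,dx\Big|\le C\sqrt\del\,\|\cD_\del v\|,
\end{equation}
which gives the first bound. For $v\in H^1_0(\Om;\R^d)$, Lemma \ref{lem:symbol}(1) yields
\begin{equation}\label{eq:consistency}
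\Big|b(v,p)+\int_\Om p\divv v\,dx\Big|\le C[p]_\del\|\nabla v\| .
\end{equation}
Together with \eqref{eq:necas}, this gives the second bound.
\end{proof}

\section{Inf-sup Results}\label{sec:infsup}
In this section we first reduce \eqref{eq:intro} to the existence of certain test kernels. We then construct these kernels, and finally treat the exceptional order.

\subsection{The uniform inf-sup inequality}

\begin{assumption}\label{ass}
The kernel $w$ satisfies \eqref{eq:w}, the domain $\Om$ is bounded and connected, and one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $w$ is integrable and $\Om$ is Lipschitz;
\item $w$ has order $s\in(0,1/2)$ and $\Om$ is Lipschitz;
\item $w$ has order $s\in(1/2,1)$ and $\Om$ is of class $C^1$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, there are $\del_0,c,C>0$, depending only on $\Om$, $w$ and $\nu$, such that
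\[
c\|p\|_\del\le N_\del(p)\le C\|p\|_\del\qquad\text{for all }p\in L^2(\Om),\ 0<\del<\del_0 .
\]
\end{theorem}

By Lemma \ref{lem:low}, the task is to estimate $[p]_\del$ with test velocities supported in $\Om$. We attach an open cone $\cC(x_0)$ to each $x_0\in\overline\Om$ as follows.
\begin{itemize}
\item If $x_0\in\Om$, it is any open half-space with the origin on its boundary.
\item If $x_0\in\partial\Om$ in case (I) or (II), it is $\{z_d>L|z'|\}$, in coordinates where $\Om$ lies locally above an $L$-Lipschitz graph.
\item If $x_0\in\partial\Om$ in case (III), it is $\{z\cdot n>0\}$, where $n$ is the inner unit normal.
\end{itemize}
For every closed cone $\cC'\subset\cC(x_0)\cup\{0\}$, there is $r>0$ such that
\begin{equation}\label{eq:cone}
\big(\Om\cap B_r(x_0)\big)+\big(\cC'\cap B_r\big)\subset\Om .
\end{equation}
In case (III) this holds because, near $x_0$, the boundary is a graph over its tangent plane with arbitrarily small Lipschitz constant.

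\begin{definition}
A \emph{test kernel at $x_0$} is a compactly supported finite $\R^d$-valued measure $K$, carried by a closed cone $\cC'\subset\cC(x_0)\cup\{0\}$, such that $|\lambda||\check K|$ is bounded. We set
\[
m_K(\xi):=-\Re\big(\lambda(\xi)\cdot\check K(\xi)\big).
\]
A \emph{cutoff for $K$} is a real function $\chi\in C_c^\infty(B_r(x_0))$, with $r$ as in \eqref{eq:cone}.
\end{definition}

The test kernels at $x_0$ form a vector space containing $C_c^\infty(\cC(x_0);\R^d)$. Each satisfies $|\lambda||\check K|\le C\rho$, and $m_K$ is continuous and even. The following proposition is proved in Section \ref{sec:kernels}.

\begin{proposition}\label{prop:kernel}
Let Assumption \ref{ass} hold and let $x_0\in\overline\Om$.
\begin{enumerate}
\item In cases (I) and (II), there is a test kernel at $x_0$ with $\check K(0)=\nu$ and $m_K\ge c\rho^2$.
\item In case (III), write $\cC(x_0)=\{z\cdot n>0\}$ with $|n|=1$. If $n\ne\pm\nu$, there is a test kernel at $x_0$ with $\check K(0)=0$ and $m_K\ge\rho^2$. If $n=\pm\nu$, then for every $\eta>0$ there is one with $m_K\ge\rho^2-\eta$.
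\end{enumerate}
\end{proposition}

The next lemma converts positivity of $m_K$ into an estimate on the pressure.

\begin{lemma}\label{lem:local}
Let $K_1,\dots,K_J$ be test kernels at points of $\overline\Om$, with cutoffs $\chi_1,\dots,\chi_J$, and let $p\in L^2(\Om)$. Suppose that $\bar p=0$, or that $\sum_j\chi_j^2\check K_j(0)$ is constant on $\Om$. Then, for small $\del$,
\[
\sum_j\int m_{K_j}(\del\xi)\,|\widehat{\chi_jp}|^2d\xi\le CN_\del(p)\|p\|_\del+C\sqrt\del\,\|p\|_\del^2 .
\]
The constant and the range of $\del$ depend on the kernels and cutoffs, but not on $p$.
\end{lemma}
\begin{proof}
Fix one pair $(K,\chi)$ and define
\begin{align*}
Hp(x)&=\del\int(\chi p)(x-\del z)\,K(dz),\\
Rp(x)&=\int_\cH\frac z{|z|}w_\del(z)\big(\chi(x+z)-\chi(x)\big)p(x+z)\,dz .
\end{align*}
Then $\|Hp\|\le C\del\|p\|$ and $\|Rp\|\le C\|p\|$. The product rule
\begin{equation}\label{eq:product}
\cG_\del(\chi g)=\chi\,\cG_\del g+Rg
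\end{equation}
holds for $g\in C_c^\infty(\R^d)$, and hence for $g\in L^2(\R^d)$ by continuity.

For small $\del$, \eqref{eq:cone} shows that $Hp$ vanishes outside $\Om$. Its Fourier transform is $\del\,\overline{\check K(\del\xi)}\,\widehat{\chi p}(\xi)$. By Lemma \ref{lem:high}, $|Hp|_\del\le C[\chi p]_\del\le C\|p\|_\del$. Applying \eqref{eq:product} to the components of $Hp$, we get $\chi Hp\in V_\del$ with $|\chi Hp|_\del\le C\|p\|_\del$. Applying it to $p$, we get
\begin{equation}\label{eq:identity}
\int m_K(\del\xi)|\widehat{\chi p}|^2d\xi=-b(Hp,\chi p)=-b(\chi Hp,p)-\int Hp\cdot Rp\,dx .
\end{equation}
The first term on the right is at most $CN_\del(p)\|p\|_\del$.

In the last term, write $p=p^\circ+\bar p\one_\Om$. The contributions containing $p^\circ$ are bounded by $C\del\|p^\circ\|\|p\|\le C\sqrt\del\,\|p\|_\del^2$. The functions $\del^{-1}H\one_\Om$ and $R\one_\Om$ are uniformly bounded. At points of $\Om$ at distance more than $C\del$ from $\partial\Om$, they equal $\chi\check K(0)+O(\del)$ and $\nabla\chi+O(\del)$ respectively. Therefore
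\[
\bar p^{\,2}\int H\one_\Om\cdot R\one_\Om\,dx=\frac{\del\bar p^{\,2}}2\int_\Om\divv\big(\chi^2\check K(0)\big)dx+O(\del^2\bar p^{\,2}).
\]
The error is at most $C\del\|p\|_\del^2$. When we sum \eqref{eq:identity} over $j$, the remaining terms add up to zero under either hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is in Lemma \ref{lem:low}. We prove the lower bound in two steps.

\textbf{Step I}. Suppose that $\bar p=0$, and let $\eta>0$. By Proposition \ref{prop:kernel}, after multiplication by a constant, each point of $\overline\Om$ has a test kernel with $m_K\ge\rho^2-\eta$. By compactness we can choose finitely many of them, with cutoffs such that $\chi=(\chi_1,\dots,\chi_J)$ is a unit vector on a neighborhood of $\overline\Om$. For small $\del$ and $|x-y|\le\del$,
\[
|p(x)-p(y)|\le|\chi(x)p(x)-\chi(y)p(y)|+|\chi(x)-\chi(y)|\,|p(y)| .
\]
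Hence \eqref{eq:high} gives $[p]_\del^2\le C_0\sum_j[\chi_jp]_\del^2+C_\eta\del^2\|p\|^2$, with $C_0$ depending only on $d$. Since $\sum_j\|\chi_jp\|^2=\|p\|^2$, Lemma \ref{lem:local} implies
\[
[p]_\del^2\le C_0\eta\|p\|^2+C_\eta N_\del(p)\|p\|+C_\eta\sqrt\del\,\|p\|^2 .
\]
By Lemma \ref{lem:low}, $\|p\|^2\le C_1(N_\del(p)^2+[p]_\del^2)$, with $C_1$ independent of $\eta$. Choose $\eta=1/(4C_0C_1)$ and then take $\del$ small. This gives $\|p\|\le CN_\del(p)$.

\textbf{Step II}. Let $p\in L^2(\Om)$ be arbitrary. By Step I and the bound $N_\del(\one_\Om)\le C\sqrt\del$,
\begin{equation}\label{eq:step1}
\|p^\circ\|\le CN_\del(p^\circ)\le C\big(N_\del(p)+\sqrt\del\,|\bar p|\big).
\end{equation}
We claim that there is $\chi\in C_c^\infty(\R^d)$, nonzero at some boundary point, such that
\begin{equation}\label{eq:step2}
[\chi p]_\del^2\le CN_\del(p)\|p\|_\del+C\sqrt\del\,\|p\|_\del^2 .
\end{equation}
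In cases (I) and (II), apply Lemma \ref{lem:local} to kernels from Proposition \ref{prop:kernel}(1), with $\sum_j\chi_j^2=1$ near $\overline\Om$. Then $\sum_j\chi_j^2\check K_j(0)=\nu$ on $\Om$. All terms on the left are nonnegative, so we may keep one whose cutoff is nonzero at a boundary point. In case (III), take a point of $\overline\Om$ that maximizes $x\cdot e$ for some unit vector $e\perp\nu$. There $n=-e$, and we apply the lemma to the single kernel with $\check K(0)=0$ given by Proposition \ref{prop:kernel}(2). This proves the claim.

For $L\ge1$ and $L\del$ small, Lemma \ref{lem:high}(2) and \eqref{eq:step1} give
\begin{align*}
c\sqrt{L\del}\,|\bar p|\le[\bar p\chi\one_\Om]_{L\del}
&\le L[\chi p]_\del+C\|p^\circ\|\\
&\le L[\chi p]_\del+CN_\del(p)+C\sqrt\del\,|\bar p| ,
\end{align*}
with $c$ and $C$ independent of $L$. Fix $L$ so large that the last term is absorbed. Using \eqref{eq:step1} again, we obtain $\|p\|_\del\le C(N_\del(p)+[\chi p]_\del)$. Inserting \eqref{eq:step2} and taking $\del$ small completes the proof.
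\end{proof}

\subsection{Construction of the test kernels}\label{sec:kernels}
We treat the three cases of Assumption \ref{ass} in turn.

\begin{proof}[Proof of Proposition \ref{prop:kernel} in case (I)]
Let $K$ be $\nu$ times the unit point mass at the origin. Then $\lambda$ is bounded and $m_K=\Re\psi\ge c\rho^2$ by Lemma \ref{lem:symbol}.
\end{proof}

For kernels of order $s$, we use a compactly supported probability density $\gamma$ on $[0,\infty)$ such that
\begin{equation}\label{eq:gamma}
\begin{gathered}
|\check\gamma(\sigma)|\asymp(1+|\sigma|)^{-s},\qquad
(-i\sigma)^s\check\gamma(\sigma)\to c_\gamma>0\ \text{ as }|\sigma|\to\infty,\\
|\arg\check\gamma|\le\pi/4\quad\text{if }s<1/2 .
\end{gathered}
\end{equation}
To obtain it, start from the density $r^{s-1}e^{-r}/\Gamma(s)$, whose transform is $(1-i\sigma)^{-s}$. Cut it off smoothly far from the origin and renormalize. The part removed is arbitrarily small in $W^{1,1}(\R)$, so its transform is bounded by an arbitrarily small multiple of $(1+|\sigma|)^{-1}$. This gives \eqref{eq:gamma}.

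We also note that, for a fixed ball $B$ and $\alpha>-1$,
\begin{equation}\label{eq:ball}
\int_B|y\cdot\xi|^\alpha dy\asymp|\xi|^\alpha .
\end{equation}
Indeed, for $|\xi|=1$, the image of $\one_B\,dy$ under $y\mapsto y\cdot\xi$ has fixed mass, and its density and support are bounded uniformly in $\xi$.

\begin{proof}[Proof of Proposition \ref{prop:kernel} in case (II)]
Take a closed ball $B\subset\cC(x_0)$ and $\ep\in(0,1)$. Let $K$ be $\nu$ times the image of $|B|^{-1}\gamma(r)\,dr\,dy$ on $[0,\infty)\times B$ under $(r,y)\mapsto\ep ry$. Then
\[
\check K(\xi)=k(\ep\xi)\nu,\qquad k(\xi):=\frac1{|B|}\int_B\check\gamma(y\cdot\xi)\,dy .
\]
By \eqref{eq:gamma} and \eqref{eq:ball},
\[
|\arg k|\le\pi/4,\qquad |k(\xi)|\asymp(1+|\xi|)^{-s},\qquad |k(\xi)-1|\le C|\xi| .
\]
In particular $K$ is a test kernel and $\check K(0)=\nu$.

Since $s<1/2$, Lemma \ref{lem:principal} provides $M\ge1$ and $\vartheta<\pi/4$ such that $|\arg\psi|\le\vartheta$ and $|\psi|\ge c|\xi|^s$ for $|\xi|\ge M$. For these frequencies,
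\[
m_K(\xi)=\Re\big(\psi(\xi)k(\ep\xi)\big)\ge\cos(\vartheta+\pi/4)\,|\psi(\xi)|\,|k(\ep\xi)|\ge c .
\]
For $|\xi|\le M$ we have $m_K\ge\Re\psi-C\ep|\xi|^2$. By Lemma \ref{lem:symbol}(2), this is at least $c\rho^2$ when $\ep$ is small.
\end{proof}

For $s>1/2$ the two sector angles add up to more than $\pi/2$. At high frequencies we will use \eqref{eq:l2} instead, where the relevant angles are $\pi(1-s)/2$. The remaining frequencies are handled by duality between positive measures and functions with restricted spectrum, a device familiar from the theory of van der Corput sets \cite[Chapter 2]{M}. It rests on the following uniqueness lemma, which is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:unique}
Let $w$ satisfy \eqref{eq:w} and let $\cC=\{z\cdot n>0\}$, $|n|=1$. Define
\[
\begin{cases}
\omega=1,\quad\ \, \cK=C_c^\infty(\cC;\R^d),&\text{if }n=\pm\nu,\\
\omega=\rho^2,\quad \cK=\{K\in C_c^\infty(\cC;\R^d):\check K(\xi)=O(|\xi|^2)\text{ at }0\},&\text{if }n\ne\pm\nu .
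\end{cases}
\]
Let $\mu$ be an even nonnegative measure on $\R^d\setminus\{0\}$ with $\int\omega\,d\mu<\infty$. If $\int m_K\,d\mu=0$ for all $K\in\cK$, then $\mu=0$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:kernel} in case (III)]
Write $\cC=\cC(x_0)$.

\textbf{Step I}. We construct a test kernel $K_1$ with $m_{K_1}\ge1$ for large $|\xi|$. Put $A_\ep y=y_\perp+\ep(y\cdot\nu)\nu$. There is a closed ball $B$ with $A_\ep B\subset\cC$ for all small $\ep>0$: take a small ball around $n_\perp$ if $n\ne\pm\nu$, and a small ball around $n$ otherwise.

Let $K_1$ be the image of the vector measure $A_\ep y\,\gamma(r)\,dr\,dy$ on $[0,\infty)\times B$ under $(r,y)\mapsto rA_\ep y$. Then
\begin{align*}
\check K_1(\xi)&=\int_BA_\ep y\ \check\gamma(y\cdot A_\ep\xi)\,dy\\
&=c_\gamma\int_BA_\ep y\,(-iy\cdot A_\ep\xi)^{-s}dy+o(|\xi|^{-s}).
\end{align*}
For fixed $\ep$ the remainder is uniform in the direction of $\xi$, by \eqref{eq:gamma} and the observation following \eqref{eq:ball}. Thus $K_1$ is a test kernel, and $m_{K_1}=m^0+o(1)$ at infinity, with $m^0$ homogeneous of degree zero. By \eqref{eq:l2},
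\begin{align*}
c_\gamma^{-1}m^0(\xi)={}&c_1\int_B\int_{B_1\cap\cH}\Re\big[(-iz\cdot\xi)^{s-1}(-iy\cdot A_\ep\xi)^{1-s}\big]dz\,dy\\
&+c_2\cos(\pi s/2)\,\ep\,|\xi_\perp|^s\int_B(y\cdot\nu)\,|y\cdot A_\ep\xi|^{-s}dy .
\end{align*}
The product in square brackets has argument at most $\pi(1-s)<\pi/2$ in absolute value. For $|\xi|=1$ we have $|A_\ep\xi|\ge\max\{\ep,|\xi_\perp|\}$. Therefore \eqref{eq:ball} gives
\[
m^0(\xi)\ge c|A_\ep\xi|^{1-s}-C\ep|\xi_\perp|^s|A_\ep\xi|^{-s}\ge c\ep^{1-s}-C\ep ,
\]
with constants independent of $\ep$. Fix $\ep$ so that the right side is positive, and rescale $K_1$ so that $m^0\ge2$.

If $n\ne\pm\nu$, we add to $K_1$ an element of $C_c^\infty(\cC;\R^d)$ so as to have $\check K_1(\xi)=i\xi+O(|\xi|^2)$ at the origin. This prescribes the moments of order zero and one, which is possible since $1,z_1,\dots,z_d$ are linearly independent on $\cC$. The behavior of $m_{K_1}$ at infinity is unchanged, and now $m_{K_1}=|\xi|^2+O(|\xi|^3)$ at the origin.

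\textbf{Step II}. Take $\omega$ and $\cK$ from Lemma \ref{lem:unique}. Let $E$ be the Banach space of even continuous real functions on $\R^d\setminus\{0\}$ that tend to zero at the origin and at infinity. Then $m_K/\omega\in E$ for $K\in\cK$. We claim that the convex cone
\[
\{m_K/\omega-g:\ K\in\cK,\ 0\le g\in E\}
\]
is dense in $E$. Otherwise, by the Hahn--Banach and Riesz theorems, some nonzero even finite signed measure is nonpositive on this cone. Such a measure is nonnegative and annihilates every $m_K/\omega$. Dividing it by $\omega$ contradicts Lemma \ref{lem:unique}.

By Step I, the function $F=(\rho^2-m_{K_1})_+/\omega$ belongs to $E$. Given $\eta>0$, density yields $K_2\in\cK$ with $m_{K_2}/\omega\ge F-\eta$. Hence
\[
m_{K_1+K_2}\ge\rho^2-\eta\,\omega .
\]
If $n=\pm\nu$, this is the desired bound. If $n\ne\pm\nu$, take $\eta=1/2$ and $K=2(K_1+K_2)$.
\end{proof}

\subsection{Failure at order one half}
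The obstruction sits at a boundary point whose outer normal is $\nu$. There $\cG_\del$ acts in the normal direction as a one-sided derivative of order $s$, which annihilates $\operatorname{dist}(x,\partial\Om)^{s-1}$. This profile is borderline for $L^2$ exactly when $s=1/2$. Exceptional exponents of this kind are familiar from Wiener--Hopf theory \cite{E}; we give a direct proof.

\begin{theorem}\label{thm:half}
Let $w$ satisfy \eqref{eq:w} and have order $1/2$. Let $\Om$ be a bounded $C^1$ domain and fix $\del\in(0,1]$. Then there are $p_k\in C_c^\infty(\Om)$ such that
\[
\|p_k\|=1,\qquad p_k\rightharpoonup0\ \text{ in }L^2(\Om),\qquad N_\del(p_k)\to0 .
\]
Consequently, an inequality $N_\del(p)\ge c\|p\|$ holds on no closed subspace of finite codimension, and the operator $V_\del\times L^2(\Om)\to V_\del^*\times L^2(\Om)$ defined by \eqref{eq:stokes} is not Fredholm.
\end{theorem}
\begin{proof}
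In this proof constants may depend on $\del$. Place the origin at a point of $\overline\Om$ that maximizes $x\cdot\nu$. Then $\Om\subset U:=\{x\cdot\nu<0\}$. Since $\Om$ is $C^1$, each compact subset of $U$ lies in $\ep^{-1}\Om$ for small $\ep$.

Lemma \ref{lem:principal} and the Poincar\'e inequality give $\|v\|_{H^{1/2}(\R^d)}\le C|v|_\del$. Restricting the Gagliardo double integral to $U\times(\R^d\setminus U)$, we obtain
\begin{equation}\label{eq:hardy}
\int_U\frac{|v|^2}{|x\cdot\nu|}\,dx\le C|v|_\del^2,\qquad v\in V_\del .
\end{equation}

For a function $f$ on $(0,\infty)$, extended by zero, let
\[
Df(y)=\int_0^\infty\big(f(y)-f(y-r)\big)r^{-3/2}dr,\qquad y>0 .
\]
Since $\int_a^1(1-r)^{-1/2}r^{-3/2}dr=2\sqrt{(1-a)/a}$ and $\int_a^\infty r^{-3/2}dr=2/\sqrt a$, letting $a\to0$ shows that $D(y^{-1/2})=0$. Fix $0\ne\zeta\in C_c^\infty(\R)$ and put $f_L(y)=y^{-1/2}\zeta(L^{-1}\log y)$. Then $\int_0^\infty f_L^2\,dy=cL$, and
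\[
y\,Df_L(y)=\int_0^1\Big[\zeta\Big(\frac{\log y}L\Big)-\zeta\Big(\frac{\log y+\log\sigma}L\Big)\Big]\frac{d\sigma}{\sigma^{1/2}(1-\sigma)^{3/2}} .
\]
The norm of the bracket in $L^2(dy/y)$ is at most $CL^{-1/2}|\log\sigma|$. By Minkowski's inequality,
\begin{equation}\label{eq:quasi}
\int_0^\infty y\,|Df_L|^2dy\le CL^{-1}\le CL^{-2}\int_0^\infty f_L^2\,dy .
\end{equation}

Fix $0\ne G\in C_c^\infty(\nu^\perp)$. Let $g$ be the function $G(x_\perp/M)f_L(-x\cdot\nu)$, normalized in $L^2$, and let $p_\ep=\ep^{-d/2}g(\cdot/\ep)$. Then $p_\ep\in C_c^\infty(\Om)$ for small $\ep$. By \eqref{eq:l1} and the H\"older continuity of $\sigma\mapsto(-i\sigma)^{1/2}$,
\[
\lambda_\del(\xi)=-c\,(-i\xi\cdot\nu)^{1/2}\nu+\beta(\xi),\qquad |\beta(\xi)|\le C|\xi_\perp|^{1/2}+o(|\xi|^{1/2})\ \text{ as }|\xi|\to\infty,
\]
with $\beta$ continuous. By \eqref{eq:stable}, the first term is the symbol of a multiple of $\nu D$, acting in the variable $y=-x\cdot\nu$. We estimate its contribution to $b(v,p_\ep)$ by \eqref{eq:hardy} and the scale-invariant bound \eqref{eq:quasi}. The contribution of $\beta$ is estimated by duality with $H^{1/2}$. This yields
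\[
\limsup_{\ep\to0}N_\del(p_\ep)\le\frac CL+C\Big(\int\frac{|\xi_\perp|}{|\xi|}\,|\hat g|^2d\xi\Big)^{1/2}.
\]
For fixed $L$, the integral tends to zero as $M\to\infty$, by rescaling $\xi_\perp$ and dominated convergence. Choosing $L$, $M$ and $\ep$ in this order gives a sequence $p_k$ with $N_\del(p_k)\to0$ whose supports shrink to the origin. It therefore converges weakly to zero, and the last two assertions follow.
\end{proof}

\section{Application I: Well-posedness and local limit of the nonlocal Stokes system}\label{sec:stokes}
Let $a(u,v)=\int_{\R^d}\cG_\del u:\cG_\del v\,dx$. Given $f\in V_\del^*$ and $g\in L^2(\Om)$, we seek $(u_\del,p_\del)\in V_\del\times L^2(\Om)$ such that
\begin{equation}\label{eq:weak}
a(u_\del,v)+b(v,p_\del)=\langle f,v\rangle\quad\forall v\in V_\del,\qquad \cD_\del u_\del=g\ \text{ a.e. in }\Om .
\end{equation}
For $g=0$ this is the weak form of \eqref{eq:stokes}.

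We use Brezzi's theorem \cite[Chapters 4 and 5]{BBF}. It states that a saddle point problem in Hilbert spaces is uniquely solvable if $a$ is bounded and coercive and $b$ is bounded and satisfies the inf-sup condition. The stability constant depends only on the four constants involved. Galerkin solutions are quasi-optimal if the inf-sup condition also holds on the discrete spaces.

\begin{theorem}\label{thm:wellposed}
Under Assumption \ref{ass}, for $\del<\del_0$ problem \eqref{eq:weak} has a unique solution, and
\[
|u_\del|_\del+\|p_\del\|_\del\le C\big(\|f\|_{V_\del^*}+\|g^\circ\|+\del^{-1/2}|\bar g|\big).
\]
\end{theorem}
\begin{proof}
The form $a$ is the inner product of $V_\del$. Theorem \ref{thm:main} gives both hypotheses on $b$ for the norm $\|\cdot\|_\del$. Finally, $|\int_\Om gp\,dx|\le C(\|g^\circ\|+\del^{-1/2}|\bar g|)\|p\|_\del$.
\end{proof}

Taking $f=0$ gives a linear right inverse of $\cD_\del$ that is uniformly bounded on functions of mean zero. Unlike in the local problem, no compatibility condition on $g$ is needed, and the additive constant in the pressure is determined.

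\begin{theorem}\label{thm:limit}
Let Assumption \ref{ass} hold, and let $f\in L^2(\Om;\R^d)$ and $g=0$. Let $(u,p)\in H^1_0(\Om;\R^d)\times L^2(\Om)$ solve
\[
-\Delta u+\nabla p=f,\qquad \divv u=0\quad\text{in }\Om,\qquad \bar p=0 .
\]
Then
\[
e_\del:=|u_\del-u|_\del+\|p_\del-p\|_\del\to0\qquad\text{as }\del\to0 .
\]
In particular $u_\del\to u$, $\cG_\del u_\del\to\nabla u$ and $p_\del^\circ\to p$ in $L^2(\R^d)$. If $u\in H^2(\Om;\R^d)$ and $p\in H^1(\Om)$, then
\[
e_\del\le C\sqrt\del\,\big(\|u\|_{H^2(\Om)}+\|p\|_{H^1(\Om)}\big).
\]
\end{theorem}
\begin{proof}
The pair $(u-u_\del,p-p_\del)$ solves \eqref{eq:weak} with the data
\[
\langle f_\del,v\rangle=a(u,v)+b(v,p)-\int_\Om f\cdot v\,dx,\qquad g_\del=\cD_\del u|_\Om .
\]
By Lemma \ref{lem:symbol}(1) and $\divv u=0$,
\[
\|\cG_\del u-\nabla u\|+\|\cD_\del u\|\le C[\nabla u]_\del .
\]
Together with \eqref{eq:flux}, this gives $\|g_\del^\circ\|+\del^{-1/2}|\bar g_\del|\le C[\nabla u]_\del$.

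To estimate $f_\del$, let $A\in H^1(\R^d;\R^{d\times d})$ and $P\in H^1(\R^d)$. Lemma \ref{lem:symbol} implies $|\lambda_\del-i\xi|\le C\del|\xi||\lambda_\del|$. By Plancherel's theorem, for $v\in V_\del$,
\[
\Big|\int_{\R^d}\big(A:\cG_\del v-P\,\cD_\del v+v\cdot\divv(A-PI)\big)dx\Big|\le C\del\,\|(A,P)\|_{H^1}|v|_\del .
\]
The integrand vanishes outside $\Om\cup\Sigma_\del$. By \eqref{eq:strip}, the same bound holds for the integral over $\Om$, with $\sqrt\del$ in place of $\del$. Subtracting that integral from $\langle f_\del,v\rangle$ and applying Theorem \ref{thm:wellposed}, we find
\begin{align*}
e_\del\le C\Big(&[\nabla u]_\del+\sqrt\del\,\|(A,P)\|_{H^1}+\|\nabla u-A\|_{L^2(\Om)}\\
&+\|p-P\|_{L^2(\Om)}+\|f+\divv(A-PI)\|_{L^2(\Om)}\Big).
\end{align*}

For fixed $(A,P)$ the first two terms tend to zero with $\del$. The stress $\nabla u-pI$ belongs to $H(\divv;\Om)$, in which restrictions of $C_c^\infty(\R^d)$ fields are dense \cite[Chapter I]{GR}. Choose a smooth $S$ close to the stress in that space and a smooth $P$ close to $p$ in $L^2(\Om)$, and set $A=S+PI$. The last three terms are then arbitrarily small, which proves the convergence.

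In the regular case, take $A$ and $P$ to be $H^1$ extensions of $\nabla u|_\Om$ and $p|_\Om$. The last three terms vanish, and Lemma \ref{lem:high}(1) bounds the first.
\end{proof}

\section{Application II: Stable and asymptotically compatible Galerkin schemes}\label{sec:galerkin}
In this section we work in case (I), so that $V_\del=L^2(\Om;\R^d)$ and discontinuous elements are conforming. Let $V_h\subset L^2(\Om;\R^d)$ and $Q_h\subset L^2(\Om)$ be finite dimensional, and write $V_h^c=V_h\cap H^1_0(\Om;\R^d)$. We seek $(u_{\del,h},p_{\del,h})\in V_h\times Q_h$ such that
\begin{equation}\label{eq:galerkin}
a(u_{\del,h},v)+b(v,p_{\del,h})=\int_\Om f\cdot v\,dx,\qquad b(u_{\del,h},\phi)=0
\end{equation}
for all $(v,\phi)\in V_h\times Q_h$.

\begin{assumption}\label{ass:h}
We have $\phi\nu\in V_h$ for every $\phi\in Q_h$, and one of the following holds with a fixed constant $\kappa$:
\begin{enumerate}[label=(\Alph*)]
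\item for every $v\in H^1_0(\Om;\R^d)$ there is $v_h\in V_h$ with $\|v-v_h\|\le\kappa\del\|\nabla v\|$;
\item inequality \eqref{eq:necas} holds on $Q_h$ with constant $\kappa$, the supremum being taken over $V_h^c$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:galerkin}
Let Assumptions \ref{ass}(I) and \ref{ass:h} hold, and let $f,u,p,e_\del$ be as in Theorem \ref{thm:limit}. For $\del$ below a threshold independent of $h$, problem \eqref{eq:galerkin} has a unique solution, and
\[
|u_{\del,h}-u|_\del+\|p_{\del,h}-p\|_\del\le C\Big(e_\del+\inf_{v\in V_h^c}\|\nabla(u-v)\|+\inf_{\phi\in Q_h}\|p-\phi\|\Big),
\]
with $C$ independent of $\del$ and $h$.
\end{theorem}
\begin{proof}
Let $\phi\in Q_h$, and define $N_{\del,h}(\phi)$ like $N_\del(\phi)$, with the supremum taken over $V_h$. For $v=-\del\phi\nu\in V_h$, Lemma \ref{lem:symbol} gives
\[
b(v,\phi)=\int\Re\psi(\del\xi)\,|\hat\phi|^2d\xi\ge c[\phi]_\del^2,\qquad |v|_\del\le C[\phi]_\del .
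\]
Hence $[\phi]_\del\le CN_{\del,h}(\phi)$.

Under (B), estimate \eqref{eq:consistency} now gives $\|\phi^\circ\|\le CN_{\del,h}(\phi)$. Under (A), let $v\in H^1_0(\Om;\R^d)$ and take $v_h$ as in the assumption. Since $|\lambda_\del(\xi)|\le C\del^{-1}\rho(\del\xi)$,
\[
|v_h|_\del\le C\|\nabla v\|,\qquad |b(v-v_h,\phi)|\le C\|\nabla v\|\,[\phi]_\del .
\]
Thus $|b(v,\phi)|\le CN_{\del,h}(\phi)\|\nabla v\|$, and the same bound on $\|\phi^\circ\|$ follows from \eqref{eq:consistency} and \eqref{eq:necas}.

Finally, Lemma \ref{lem:high}(2) with $\chi=1$ on $\overline\Om$ gives $\sqrt\del\,|\bar\phi|\le C([\phi]_\del+\|\phi^\circ\|)$. Therefore $\|\phi\|_\del\le CN_{\del,h}(\phi)$. The result follows from quasi-optimality with respect to $(u_\del,p_\del)$ and the triangle inequality.
\end{proof}

As an example, consider shape-regular simplicial meshes of size $h$ on a Lipschitz polytope. Discontinuous polynomials of the same degree $k\ge1$ for velocity and pressure satisfy (A) whenever $h/\del$ is bounded. Discontinuous velocities of degree $d$ with piecewise constant pressures satisfy (B), because $V_h^c$ contains the continuous linear elements enriched by face bubbles \cite{GR,BBF}. The latter scheme therefore converges to the classical Stokes solution as $\del\to0$ and $h\to0$ in any manner, that is, it is asymptotically compatible.

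\section{Conclusion}\label{sec:conclusion}
We have shown that the real part of the half-space symbol, which yields compactness in \cite{HMT}, also controls the pressure up to a no-slip boundary. This gives a two-sided inf-sup estimate that is uniform in the horizon, together with the well-posedness and the local limit of the nonlocal Stokes system. For kernels satisfying \eqref{eq:w}, the problem is thereby settled for all integrable kernels on Lipschitz domains, and for all fractional orders $s\in(0,1)$ on $C^1$ domains, where $s=1/2$ is the only unstable order.

Two cases are not covered. For $s>1/2$ our construction needs cones close to a half-space, and we do not know whether Theorem \ref{thm:main} holds on every Lipschitz domain. We also do not treat nonintegrable kernels that have no order in $(0,1)$. Since Lemma \ref{lem:unique} holds for all kernels, on $C^1$ domains it would suffice to find test kernels with $\liminf_{|\xi|\to\infty}m_K(\xi)>0$.

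\appendix
\section{Proof of Lemma \ref{lem:unique}}\label{app}
Since $\mu$ is even and $\lambda\cdot\check K$ takes conjugate values at $\pm\xi$, the hypothesis says that
\begin{equation}\label{eq:annih}
\int\lambda\cdot\check K\,d\mu=0,\qquad K\in\cK .
\end{equation}

\textbf{Step I}. We show that $\mu$ is carried by $\R\nu$. Let $e\perp\nu$ be a unit vector with $e\cdot n\ge0$. For real $\phi\in C_c^\infty(\cC)$ and $r>0$, set
\[
\phi_1=\phi-\phi(\cdot-re),\qquad k=\int_0^r\phi_1(\cdot-\sigma e)\,d\sigma,\qquad K=\nu\,\partial_ek-e\,\partial_\nu k .
\]
Then $k\in C_c^\infty(\cC)$ has integral zero, so $K\in\cK$. Moreover,
\[
\xi\cdot\check K=0,\qquad \nu\cdot\check K=(1-e^{ir\xi\cdot e})^2\check\phi .
\]
By Lemma \ref{lem:symbol}(3) and \eqref{eq:annih},
\[
\int(1-e^{ir\xi\cdot e})^2\,\check\phi(\xi)\,t(\xi)\,d\mu(\xi)=0 .
\]
Average over $r\in(0,M)$ and let $M\to\infty$. Since $t|\check\phi|\le C\rho^2$, dominated convergence gives
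\[
\int\check\phi\,d\mu_e=0,\qquad\text{where }\mu_e:=\one_{\{\xi\cdot e\ne0\}}\,t\,\mu .
\]
As $\mu_e$ is even, the same identity holds for $\phi\in C_c^\infty(-\cC)$. Also, $t\le C|\xi|\rho$ implies $\int(1+|\xi|)^{-1}d\mu_e<\infty$.

Write $\xi=\xi'+\tau n$ with $\xi'\perp n$. Take a real even $G\in C_c^\infty(n^\perp)$ with $\check G\ge0$ and $\check G(0)>0$. Let $\mu'$ be the image of $\check G(\xi')\mu_e$ under $\xi\mapsto\tau$. Then $\int(1+|\tau|)^{-1}d\mu'<\infty$. Testing with $\phi(z)=G(z')f(z\cdot n)$, where $f\in C_c^\infty(\R\setminus\{0\})$, shows that the Fourier transform of $\mu'$ is supported at the origin. Hence $\mu'$ has a polynomial density, and the integrability just noted forces $\mu'=0$.

After a dilation of $G$, the function $\check G$ is positive on any prescribed ball. Thus $\mu_e=0$. Now let $e$ run through a basis of $\nu^\perp$, with signs chosen so that $e\cdot n\ge0$. Since $t>0$ off $\R\nu$, the claim follows.

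\textbf{Step II}. We regard $\mu$ as a measure in the variable $\tau=\xi\cdot\nu\in\R\setminus\{0\}$. Let $\Pi$ be the image of $\one_\cH\frac{z\cdot\nu}{|z|}w\,dz$ under $z\mapsto z\cdot\nu$. It is a measure on $(0,1]$ with finite first moment, and
\[
\psi_1(\tau):=\psi(\tau\nu)=\int(1-e^{i\tau r})\,\Pi(dr).
\]
By Lemma \ref{lem:symbol}(2), $\Re\psi_1>0$ for $\tau\ne0$.

Let $I=\{z\cdot\nu:z\in\cC\}$. For each real $f\in C_c^\infty(I)$ there is $G\in C_c^\infty(\nu^\perp)$ with integral one such that $k(z)=G(z_\perp)f(z\cdot\nu)$ is supported in $\cC$. Indeed, any such $G$ works if $n=\pm\nu$, and otherwise we translate it far in the direction $n_\perp$. Note that $\check k(\tau\nu)=\check f(\tau)$.

\textbf{Case 1: $n\ne\pm\nu$}. Here $I=\R$. Taking $K=\nu\,\partial_\nu^2k$ in \eqref{eq:annih} gives $\int\tau^2\psi_1\check f\,d\mu=0$ for all $f\in C_c^\infty(\R)$. The tempered measure $\tau^2\psi_1\mu$ therefore vanishes, and so $\mu=0$.

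In the other two cases $\mu$ is finite, and the choice $K=\nu k$ gives
\begin{equation}\label{eq:oneD}
\int\psi_1\check f\,d\mu=0,\qquad f\in C_c^\inf(I).
\end{equation}

\textbf{Case 2: $n=\nu$}. Here $I=(0,\infty)$, so we may replace $\check f$ in \eqref{eq:oneD} by $e^{i\tau r}\check f$ for any $r\ge0$. For $\alpha>0$, the function $\alpha/(\alpha+\psi_1)$ is the characteristic function of a probability measure on $[0,\infty)$. This measure is the law of the driftless subordinator with L\'evy measure $\Pi$ at an independent exponential time of rate $\alpha$. Integrating in $r$ against it, we obtain
\[
\int\frac{\psi_1}{\alpha+\psi_1}\,\check f\,d\mu=0 .
\]
The quotient has modulus at most one and tends to one as $\alpha\to0$. Hence $\int\check f\,d\mu=0$. Letting $f$ be probability densities that concentrate at the origin gives $\mu=0$.

\textbf{Case 3: $n=-\nu$}. Here $I=(-\infty,0)$. Write
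\[
\psi_1(\tau)=-i\tau q_1(\tau),\qquad q_1(\tau)=\int_0^1\Pi\big((r,1]\big)e^{i\tau r}dr .
\]
The function $F(x)=\int q_1(\tau)e^{i\tau x}d\mu(\tau)$ is continuous, and \eqref{eq:oneD} says that $F'=0$ on $I$ in the sense of distributions. The mean of $F$ over $(-M,0)$ tends to zero as $M\to\infty$, because $\mu$ does not charge the origin. Thus $F=0$ on $I$, and
\[
\int|q_1|^2d\mu=\int_0^1\Pi\big((r,1]\big)F(-r)\,dr=0 .
\]
Since $q_1(\tau)\ne0$ for $\tau\ne0$, we conclude that $\mu=0$. \qed

\end{document}
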